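\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Optimal gradient estimates for the Hamilton-Jacobi parabolic equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the best possible bound of $|\nabla u|$ in terms of $u$ and $t$ for the nonnegative classical solutions of
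\[
u_{t}-\nu\Delta u+|\nabla u|^{q}=0
\]
in $\R^{N}\times(0,T)$, for every $q>1$ and $\nu>0$. It reads
\[
|\nabla u|\leq\Gamma(u,t),
\]
where $\Gamma(s,t)$ is the slope at height $s$ of a one-dimensional self-similar solution. A nontrivial solution which gives equality at one point is this self-similar solution, up to a rigid motion. The bound is strictly smaller than the bound $(u/((q-1)t))^{1/q}$ of Bidaut-V\'{e}ron at every positive height, and it is of order $u\sqrt{\ln(1/u)}$ instead of $u^{1/q}$ for small $u$.

In an arbitrary domain the same estimate holds with one additional term, whose size we determine up to a constant factor. In $\R^{N}$ we show that the sign condition is needed only at the initial time, with no assumption at infinity. We also extend to $1<q<2$ a Liouville theorem obtained by Chabi and Souplet for $q\geq2$.\bigskip

\textbf{A.M.S. Subject Classification }35K55, 35B45, 35B50, 35B53, 35C06
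\end{abstract}

\tableofcontents

\section{Introduction\label{sec1}}

This article deals with gradient bounds for the viscous Hamilton-Jacobi equation
\begin{equation}
u_{t}-\nu\Delta u+|\nabla u|^{q}=0 \label{un}
\end{equation}
in $Q_{\Omega,T}=\Omega\times(0,T)$, where $q>1$, $\nu>0$, $T\leq\infty$, and $\Omega$ is a domain of $\R^{N}$. We ask how steep a nonnegative solution can be at a point where it takes a given value, when nothing is known of its initial data, its boundary values or its behaviour at infinity. We write $u^{-}=\max(-u,0)$, $B_{R}=B(0,R)$, and
\[
q^{\prime}=\frac{q}{q-1},\qquad\beta=\frac{1}{q-1}=q^{\prime}-1,\qquad a=\frac{2-q}{q-1}=q^{\prime}-2.
\]

We begin with what is known in $\R^{N}$. After the work of Lions \cite{Li}, Benachour and Lauren\c{c}ot \cite{BeLa} proved that the nonnegative solutions with smooth bounded initial data satisfy
\begin{equation}
|\nabla u|\leq\Gamma_{0}(u,t),\qquad\text{where }\Gamma_{0}(s,t)=\Big(\frac{s}{(q-1)t}\Big)^{1/q}; \label{old}
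\end{equation}
see also \cite{BeBALa}. The main theorem of Bidaut-V\'{e}ron \cite[Theorem 1.2]{Bi} states that (\ref{old}) holds for \textit{every} nonnegative classical solution in $Q_{\R^{N},T}$. It follows that such solutions grow at most like $|x|^{q^{\prime}}$. The bound $\Gamma_{0}$ does not involve $\nu$, so it takes no advantage of the diffusion.\medskip

Local estimates were given by Souplet and Zhang \cite{SoZh}. The best one that we know for general $q$ is due to Chabi and Souplet \cite[Theorem 8]{ChSo1}, who write the equation for $-u$. For $\nu=1$ and a nonnegative classical solution in $Q_{B_{R},T}$, it gives
\begin{equation}
|\nabla u|\leq C(N,q)\Big(\frac{u}{R}+\Big(\frac{u}{\min(R^{2},t)}\Big)^{1/q}\Big)\qquad\text{in }Q_{B_{R/2},T}. \label{cs}
\end{equation}
They also prove that an ancient solution in $\R^{N}$ is constant if $u^{-}=o(|x|)$ at a single time, provided that $q\geq2$ \cite[Theorem 1]{ChSo1}. The proof uses an inequality of Li-Yau type, which they show to be false for $q<2$. In that range they assume that $u^{-}=o(|x|+|t|)$ in space and time \cite[Theorem 2]{ChSo1}.\medskip

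More is known for $q=2$, because $h=e^{-u/\nu}$ then solves the heat equation. In this case (\ref{old}) is the inequality of Hamilton \cite{Ha}. Its optimal form is the reverse isoperimetric inequality of Bakry and Ledoux \cite{BaLe},
\begin{equation}
|\nabla\Phi^{-1}(h)|\leq(2\nu t)^{-1/2}, \label{bl}
\end{equation}
where $\Phi$ is the Gaussian distribution function. Nearly optimal local versions of Hamilton's inequality are given in \cite{ChSo2}. Our contribution concerns the exponents $q\neq2$, for which no such linearization is available.\medskip

A particular solution will be central. Bidaut-V\'{e}ron and Dao \cite{BiDao3} constructed a solution of (\ref{un}) in $\R\times(0,\infty)$ of the form
\begin{equation}
U(\xi,t)=\nu^{q^{\prime}/2}\,t^{-a/2}f\big(\xi/\sqrt{\nu t}\big), \label{U}
\end{equation}
with initial value $0$ for $\xi<0$ and $+\infty$ for $\xi>0$, see Theorem \ref{bd}. For each $t>0$, $U(.,t)$ is an increasing diffeomorphism from $\R$ onto $(0,\infty)$, see Lemma \ref{shape}. We define $\Gamma(s,t)$ as its \textit{slope at height }$s$:
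\begin{equation}
\Gamma(U(\xi,t),t)=U_{\xi}(\xi,t),\qquad\Gamma(0,t)=0. \label{gam}
\end{equation}
Equivalently, with a function $G$ which depends only on $q$,
\begin{equation}
\Gamma(s,t)=(\nu/t)^{\beta/2}\,G\big(\nu^{-q^{\prime}/2}t^{a/2}s\big),\qquad G=f^{\prime}\circ f^{-1}. \label{G}
\end{equation}

\subsection{Main results}

The function $\Gamma$ is studied in Section \ref{sec3}. In Section \ref{sec4} we prove a \textit{local estimate}, in which the effect of the boundary is measured by
\begin{equation}
\omega(s,R)=\frac{s}{R}\Big(1+\ln\Big(1+\frac{\nu^{\beta}}{R^{a}s}\Big)\Big),\qquad\omega(0,R)=0. \label{om}
\end{equation}

\begin{theorem}
\label{local}Let $q>1$. There exist $K=K(N,q)$ and $c=c(q)>0$ with the following properties.

(i) Let $\Omega\neq\R^{N}$ be any domain, and $d(x)=\operatorname{dist}(x,\partial\Omega)$. Every nonnegative classical solution of (\ref{un}) in $Q_{\Omega,T}$ satisfies
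\begin{equation}
|\nabla u|\leq\Gamma(u,t)+K\,\omega(u,d(x))\qquad\text{in }Q_{\Omega,T}. \label{loc}
\end{equation}

(ii) For any $s,t_{0},R>0$, there exist $T>t_{0}$ and a nonnegative classical solution in $Q_{B_{R},T}$ such that
\[
u(0,t_{0})=s,\qquad|\nabla u(0,t_{0})|\geq\max\big(\Gamma(s,t_{0}),\,c\,\omega(s,R)\big).
\]
\end{theorem}

Thus (\ref{loc}) is optimal up to a constant factor for all values of the height, the time and the distance. It implies (\ref{cs}), since $\Gamma\leq\Gamma_{0}$ and, for $\nu=1$, $\omega(s,R)\leq s/R+C(q)(s/R^{2})^{1/q}$. For small $u$ it replaces $u^{1/q}$ by $u\ln(1/u)$.\medskip

The coefficient of $\Gamma$ in (\ref{loc}) is exactly $1$. This leads in Section \ref{sec5} to our main result, \textit{the optimal form of the universal estimate (\ref{old})}.

\begin{theorem}
\label{main}Let $q>1$, and let $u$ be a nonnegative classical solution (or a nonnegative weak solution, if $q\leq2$) of (\ref{un}) in $Q_{\R^{N},T}$.

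(i) There holds
\begin{equation}
|\nabla u|\leq\Gamma(u,t)\qquad\text{in }Q_{\R^{N},T}. \label{new}
\end{equation}

(ii) Equality holds everywhere for $u\equiv0$ and for the solutions
\begin{equation}
u(x,t)=U(x\cdot\n+b,t),\qquad|\n|=1,\quad b\in\R. \label{ext}
\end{equation}
For any other solution, (\ref{new}) is strict at every point.

(iii) We have $\Gamma(s,t)<\Gamma_{0}(s,t)$ for all $s,t>0$. For fixed $t$,
\begin{equation}
\Gamma(s,t)\sim s\sqrt{\frac{\ln(1/s)}{\nu t}}\quad\text{as }s\rightarrow0,\qquad\Gamma(s,t)\sim\Gamma_{0}(s,t)\quad\text{as }s\rightarrow\infty. \label{asy}
\end{equation}
\end{theorem}

At any given point the solutions (\ref{ext}) take all positive values as $b$ varies. Hence $\Gamma(s,t)$ \textit{cannot be lowered at any }$(s,t)$. The ratio $\Gamma/\Gamma_{0}$ depends only on $\nu^{-q^{\prime}/2}t^{a/2}s$ and tends to $0$ with this quantity. So the gain over (\ref{old}) is unbounded for small heights, for small times if $q<2$, and for large times if $q>2$. For $q=2$ one has $f(\eta)=-\ln\Phi(-\eta/\sqrt{2})$, and (\ref{new}) reduces to (\ref{bl}).

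Unlike (\ref{old}), estimate (\ref{new}) can be integrated into a \textit{positive lower bound} in the whole space.

\begin{theorem}
\label{two}Let $u\not\equiv0$ be as in Theorem \ref{main}. Then $u>0$. Given $(x_{0},t)\in Q_{\R^{N},T}$, define $\xi$ by $U(\xi,t)=u(x_{0},t)$. Then
\begin{equation}
U(\xi-|x-x_{0}|,t)\leq u(x,t)\leq U(\xi+|x-x_{0}|,t)\qquad\forall x\in\R^{N}, \label{har}
\end{equation}
and both bounds are optimal. In particular $\liminf_{|x|\rightarrow\infty}|x|^{-2}\ln u(x,t)\geq-1/(4\nu t)$.
\end{theorem}

The assumption $u\geq0$ still restricts the behaviour at infinity from one side. In Section \ref{sec6} we consider \textit{signed solutions}, and show that the sign is needed only at the initial time.

\begin{theorem}
\label{sign}Let $q>1$, and let $u$ be any classical solution of (\ref{un}) in $Q_{\R^{N},T}$, with no condition of sign or growth.

(i) For any $0<\theta<\tau<T$ there is a constant $C$, depending on $u,\theta,\tau$, such that
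\[
|u|+|\nabla u|^{q}\leq C(1+|x|^{q^{\prime}})\qquad\text{in }\R^{N}\times[\theta,\tau].
\]

(ii) Assume that
\begin{equation}
u^{-}(.,t)\rightarrow0\quad\text{locally uniformly in }\R^{N}\text{ as }t\rightarrow0. \label{H}
\end{equation}
Then $u\geq0$, and so Theorems \ref{main} and \ref{two} apply to $u$.
\end{theorem}

For $q=2$, assertion (ii) belongs to the theory of positive temperatures started by Widder \cite{Wi}. For other exponents, the comparison principles that we know assume a growth condition of order $|x|^{q^{\prime}}$, see \cite{DaLe}, and \cite{Ch} for a half-space. The new point is that this condition is automatic.

The same argument gives the \textit{Liouville property under a condition at a single time}, without the restriction $q\geq2$ of \cite[Theorem 1]{ChSo1}.

\begin{theorem}
\label{liou}Let $q>1$, and let $u$ be a classical solution of (\ref{un}) in $\R^{N}\times(-\infty,T)$. If $u^{-}(x,\tau)=o(|x|)$ as $|x|\rightarrow\infty$ for some $\tau<T$, then $u$ is constant.
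\end{theorem}

As observed in \cite{ChSo1}, the affine solution $x_{1}-t$ shows that $o(|x|)$ cannot be replaced by $O(|x|)$.\medskip

The idea of comparing the gradient with that of a one-dimensional solution at the same height is classical, see \cite{Mo}, \cite{BaLe}, \cite{An}, \cite{AnXi}. Our treatment of equality is in the spirit of \cite{CGS}. The key fact here is that $\Gamma$ is increasing and \textit{concave} in $s$. Because of this, a concave barrier can be added to $\Gamma$ without any loss, and this replaces the cut-off functions of the Bernstein method used in \cite{SoZh}, \cite{Bi}, \cite{ChSo1}. For signed solutions we combine the local estimate with a variant of the integral estimates of \cite[Section 3]{Bi}, and with the doubling argument of Pol\'{a}\v{c}ik, Quittner and Souplet \cite{PQS}.

\section{Solutions and the linearized operator\label{sec2}}

\begin{definition}
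A \textbf{classical solution} of (\ref{un}) in $Q_{\Omega,T}$ is a function $u\in C^{2,1}(Q_{\Omega,T})$, of any sign, which satisfies the equation at every point. A nonnegative \textbf{weak solution} is a function $u\geq0$ such that $u$ and $|\nabla u|^{q}$ belong to $L_{loc}^{1}(Q_{\Omega,T})$ and (\ref{un}) holds in $\mathcal{D}^{\prime}(Q_{\Omega,T})$.
\end{definition}

For $1<q\leq2$, nonnegative weak solutions are classical, see \cite[Theorem 2.9]{BiDao1}, \cite[Corollary 5.14]{BiDao2} and \cite[Remark 2.2, Theorem 2.3]{Bi}. For $q>2$ and $N\geq2$ there is a stationary weak solution $C|x|^{|a|}$ with unbounded gradient \cite[Theorem 1.5]{Bi}, so that (\ref{new}) cannot hold for all weak solutions. From now on all solutions are classical.

\begin{remark}
\label{scal}If $u(x,t)=\nu^{\beta}\tilde{u}(x,\nu t)$, then $u$ solves (\ref{un}) if and only if $\tilde{u}$ solves it with $\nu=1$. Formulas (\ref{old}), (\ref{U}), (\ref{G}) and (\ref{om}) transform accordingly. \textbf{We therefore take }$\nu=1$\textbf{ in all the proofs.} The equation is then invariant under the addition of constants, and under the scaling $u\mapsto R^{-a}u(x/R,t/R^{2})$.
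\end{remark}

We use freely the comparison principle for classical sub- and supersolutions in bounded cylinders, and the strong maximum principle for linear equations with locally bounded coefficients.\medskip

Let $u$ be a solution and $w=|\nabla u|$. Since $\nabla u$ is locally H\"{o}lder continuous, Schauder theory shows that $u$ is $C^{\infty}$ in the open set $\{w>0\}$. In this set we define
\[
\cL=\partial_{t}-\Delta+qw^{q-2}\nabla u\cdot\nabla,\qquad\n=\nabla u/w.
\]

\begin{lemma}
\label{ident}In $\{w>0\}$ there holds, with the Hilbert-Schmidt norm of $D^{2}u$,
\begin{equation}
\cL w=-\frac{|D^{2}u|^{2}-|D^{2}u\,\n|^{2}}{w}\leq0. \label{Lw}
\end{equation}
Moreover, for any function $P=P(s,x,t)$ of class $C^{2}$,
\begin{equation}
\cL\big[P(u,x,t)\big]=P_{t}+(q-1)w^{q}P_{s}-w^{2}P_{ss}-\Delta_{x}P-2\nabla_{x}P_{s}\cdot\nabla u+qw^{q-2}\nabla u\cdot\nabla_{x}P. \label{LP}
\end{equation}
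\end{lemma}

\begin{proof}
Differentiating (\ref{un}) gives $\cL u_{x_{i}}=0$, hence $\cL(w^{2})=-2|D^{2}u|^{2}$. Also $\cL(w^{2})=2w\cL w-2|\nabla w|^{2}$ and $\nabla w=D^{2}u\,\n$, which proves (\ref{Lw}). Formula (\ref{LP}) follows from the chain rule and $\cL u=(q-1)w^{q}$.
\end{proof}

\section{The one-dimensional self-similar solution\label{sec3}}

The profile $f$ in (\ref{U}) is given by the following result, see \cite[Theorem 1.3]{BiDao3}.

\begin{theorem}[Bidaut-V\'{e}ron and Dao]
\label{bd}Let $q>1$. There exists a nonnegative $f\in C^{2}(\R)$ such that $t^{-a/2}f(\xi/\sqrt{t})$ solves (\ref{un}) with $\nu=1$, that is
\begin{equation}
f^{\prime\prime}+\frac{\eta}{2}f^{\prime}+\frac{a}{2}f=|f^{\prime}|^{q}\qquad\text{in }\R, \label{ode}
\end{equation}
and such that
\begin{equation}
\lim_{\eta\rightarrow\infty}\eta^{-q^{\prime}}f(\eta)=c_{q}:=(q^{\prime})^{-q^{\prime}}\beta^{\beta},\qquad\lim_{\eta\rightarrow-\infty}e^{\eta^{2}/4}|\eta|^{1-a}f(\eta)\in(0,\infty). \label{lim}
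\end{equation}
\end{theorem}

We fix such a function $f$. We need more information on its shape.

\begin{lemma}
\label{shape}There holds $f>0$, $f^{\prime}>0$, $f^{\prime\prime}>0$ and $(f^{\prime\prime}/f^{\prime})^{\prime}\leq0$ in $\R$.
\end{lemma}

\begin{proof}
\textbf{(i) Monotonicity.} If $f^{\prime}$ and $af$ vanish at the same point, then $f$ is constant by uniqueness for (\ref{ode}), which contradicts (\ref{lim}). In particular $f>0$. Suppose that $f^{\prime}(\eta_{0})=0$. Then $a\neq0$, and $f^{\prime\prime}=-af/2$ at every critical point. If $a>0$, all critical points are strict maxima, so $f^{\prime}<0$ on $(\eta_{0},\infty)$. If $a<0$, they are all strict minima, so $f^{\prime}<0$ on $(-\infty,\eta_{0})$. Both cases contradict (\ref{lim}). Hence $p=f^{\prime}$ is positive, and $f\in C^{\infty}(\R)$.\medskip

\textbf{(ii) Convexity.} Differentiating (\ref{ode}), we get
\[
p^{\prime\prime}=\Big(qp^{q-1}-\frac{\eta}{2}\Big)p^{\prime}-\frac{\beta}{2}p.
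\]
Thus $p^{\prime\prime}<0$ at each zero of $p^{\prime}$. If $p^{\prime}(\eta_{0})\leq0$, then $p^{\prime}<0$ on $(\eta_{0},\infty)$ and $f$ grows at most linearly, against (\ref{lim}). Hence $p^{\prime}>0$.\medskip

\textbf{(iii) Log-concavity of }$f^{\prime}$\textbf{.} Set $y=p^{\prime}/p>0$ and $m=(qp^{q-1})^{\prime}=q(q-1)p^{q-1}y>0$. Then $y^{\prime}=(qp^{q-1}-\eta/2)y-y^{2}-\beta/2$, and therefore
\begin{equation}
y^{\prime\prime}=\Big(qp^{q-1}-\frac{\eta}{2}-2y\Big)y^{\prime}+\Big(m-\frac{1}{2}\Big)y,\qquad\frac{m^{\prime}}{m}=(q-1)y+\frac{y^{\prime}}{y}. \label{ym}
\end{equation}
Suppose that $y^{\prime}(\eta_{0})>0$, and let $(\eta_{1},\eta_{2})$ be the component of $\{y^{\prime}>0\}$ containing $\eta_{0}$. By (\ref{ym}), $m$ is strictly increasing on this interval.

If both ends are finite, then $y^{\prime}$ vanishes there and $y^{\prime\prime}(\eta_{1})\geq0\geq y^{\prime\prime}(\eta_{2})$. This gives $m(\eta_{1})\geq1/2\geq m(\eta_{2})$, which is impossible.

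If $\eta_{2}=\infty$, then $y\geq y(\eta_{0})>0$ on $(\eta_{0},\infty)$, so $p$ and $f$ grow at least exponentially. If $\eta_{1}=-\infty$, then $y\leq y(\eta_{0})$ on $(-\infty,\eta_{0})$, so $p(\eta)\geq p(\eta_{0})e^{y(\eta_{0})(\eta-\eta_{0})}$ there, and $f$ decays at most exponentially at $-\infty$. Both conclusions contradict (\ref{lim}). Hence $y^{\prime}\leq0$.
\end{proof}

\begin{lemma}
\label{lemG}The function $G=f^{\prime}\circ f^{-1}$ is smooth, positive, increasing and concave on $(0,\infty)$, and
\begin{equation}
G(\sigma)\sim\sigma\sqrt{\ln(1/\sigma)}\quad\text{as }\sigma\rightarrow0,\qquad G(\sigma)\sim(\beta\sigma)^{1/q}\quad\text{as }\sigma\rightarrow\infty. \label{asG}
\end{equation}
\end{lemma}

\begin{proof}
Since $G^{\prime}\circ f=f^{\prime\prime}/f^{\prime}$, the first assertions follow from Lemma \ref{shape}. For (\ref{asG}) we use an elementary fact: if $\phi$ is convex and differentiable, and $\phi(r)\sim cr^{k}$ as $r\rightarrow\infty$ with $c>0$, $k>1$, then $\phi^{\prime}(r)\sim ckr^{k-1}$. Indeed $\phi^{\prime}(r)$ lies between the difference quotients on $[(1-\varepsilon)r,r]$ and $[r,(1+\varepsilon)r]$, for any $\varepsilon\in(0,1)$.

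Taking $\phi=f$, we find that $(f^{\prime})^{q}/f$ tends to $(q^{\prime})^{q}c_{q}^{q-1}=\beta$ at $+\infty$. Next take $\phi(r)=-\ln f(-r)$, so that $\phi(r)\sim r^{2}/4$. With $\sigma=f(-r)$ we have $\phi^{\prime}(r)=G(\sigma)/\sigma$. This quotient is nonincreasing in $\sigma$, because $G$ is concave and positive. So $\phi$ is convex, and $G(\sigma)/\sigma\sim r/2\sim\sqrt{\ln(1/\sigma)}$.
\end{proof}

The next definition collects the properties used in the comparison argument.

\begin{definition}
A function $\Psi\in C([0,\infty)\times(0,\infty))\cap C^{2}((0,\infty)^{2})$ is \textbf{admissible} if $\lim_{t\rightarrow0}\Psi(s,t)=\infty$ for each $s>0$, and if for all $s,t>0$,
\begin{equation}
\Psi>0,\qquad\Psi_{s}\geq0\geq\Psi_{ss},\qquad\Psi_{t}+(q-1)\Psi^{q}\Psi_{s}-\Psi^{2}\Psi_{ss}\geq0. \label{adm}
\end{equation}
\end{definition}

\begin{lemma}
\label{admi}The functions $\Gamma$ and $\Gamma_{0}$ are admissible, and
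\begin{equation}
\Gamma_{t}+(q-1)\Gamma^{q}\Gamma_{s}=\Gamma^{2}\Gamma_{ss},\qquad(\Gamma_{0})_{t}+(q-1)\Gamma_{0}^{q}(\Gamma_{0})_{s}=0. \label{eqG}
\end{equation}
\end{lemma}

\begin{proof}
For $\Gamma_{0}$ this is a direct computation. Next apply Lemma \ref{ident} to $U$, in dimension one. Here $w=\Gamma(U,t)$ and $\cL w=0$, so (\ref{LP}) gives the equation for $\Gamma$. The signs of $\Gamma_{s}$ and $\Gamma_{ss}$ come from (\ref{G}) and Lemma \ref{lemG}. Finally (\ref{asG}) implies $G(\sigma)\geq c\min(\sigma,\sigma^{1/q})$ for some $c>0$. Hence $\Gamma(s,t)\geq c\min(st^{-1/2},(s/t)^{1/q})$, which tends to $\infty$ as $t\rightarrow0$.
\end{proof}

\section{Local estimates in any domain\label{sec4}}

\subsection{A concave barrier}

We first construct a barrier for the gradient which is infinite on the boundary of a ball.

\begin{lemma}
\label{bar}There exists $K=K(N,q)\geq1$ such that, for any $R>0$, the function
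\[
W(s,x)=K\,\omega(s,\rho(x)),\qquad\rho(x)=\frac{R^{2}-|x|^{2}}{R},
\]
satisfies, for all $s>0$, $x\in B_{R}$ and all real numbers $p\geq W(s,x)$,
\begin{equation}
(q-1)p^{q}W_{s}-p^{2}W_{ss}>|\Delta_{x}W|+2p|\nabla_{x}W_{s}|+qp^{q-1}|\nabla_{x}W|. \label{inW}
\end{equation}
\end{lemma}

\begin{proof}
Set $\sigma=\rho^{a}s$, $\ell=1+\ln(1+1/\sigma)$ and $g(\sigma)=\sigma\ell$, so that $\omega(s,\rho)=s\ell/\rho=\rho^{-\beta}g(\sigma)$. We have
\[
g^{\prime}=\ell-\frac{1}{1+\sigma},\qquad g^{\prime\prime}=-\frac{1}{\sigma(1+\sigma)^{2}}.
\]
Since $\ell\geq1+1/(1+\sigma)$, it follows that $\ell/2\leq g^{\prime}\leq\ell$ and $\sigma|g^{\prime\prime}|\leq\ell$. In particular
\begin{equation}
W_{s}=\frac{Kg^{\prime}}{\rho}\geq\frac{K\ell}{2\rho},\qquad-W_{ss}=\frac{K}{\rho s(1+\sigma)^{2}}. \label{Ws}
\end{equation}
The derivatives with respect to $\rho$ are
\begin{gather*}
\omega_{\rho}=\rho^{-\beta-1}(a\sigma g^{\prime}-\beta g),\qquad\omega_{s\rho}=\rho^{-2}(a\sigma g^{\prime\prime}-g^{\prime}),\\
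\omega_{\rho\rho}=\rho^{-\beta-2}\big(a^{2}\sigma^{2}g^{\prime\prime}+a(a-2\beta-1)\sigma g^{\prime}+\beta(\beta+1)g\big).
\end{gather*}
Moreover $|\nabla\rho|\leq2$ and $|\Delta\rho|=2N/R\leq2N/\rho$. Hence, with $C_{0}=C_{0}(N,q)$,
\[
|\nabla_{x}W|\leq C_{0}\frac{W}{\rho},\qquad|\Delta_{x}W|\leq C_{0}\frac{W}{\rho^{2}},\qquad|\nabla_{x}W_{s}|\leq C_{0}\frac{K\ell}{\rho^{2}}.
\]
Since $W\leq p$ and $K\ell\geq1$, the right-hand side of (\ref{inW}) is at most
\begin{equation}
qC_{0}\frac{p^{q}}{\rho}+3C_{0}\frac{K\ell p}{\rho^{2}}. \label{bad}
\end{equation}
For the left-hand side we use (\ref{Ws}) and split the first term into two halves. We also use
\[
\rho p^{q-1}\geq\rho W^{q-1}=(Kg)^{q-1}\geq(K\sigma)^{q-1},\qquad p^{2}\geq pW=\frac{K\ell ps}{\rho}.
\]
Thus the left-hand side of (\ref{inW}) is at least
\begin{equation}
\frac{(q-1)K}{4}\,\frac{p^{q}}{\rho}+\Big[\frac{q-1}{4}(K\sigma)^{q-1}+\frac{K}{(1+\sigma)^{2}}\Big]\frac{K\ell p}{\rho^{2}}. \label{good}
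\end{equation}
The bracket is at least $K/4$ if $\sigma\leq1$, and at least $(q-1)K^{q-1}/4$ if $\sigma\geq1$. So (\ref{good}) exceeds (\ref{bad}) when $K$ is large enough in terms of $N$ and $q$.
\end{proof}

\subsection{The estimate and its optimality}

\begin{proposition}
\label{comp}Let $\Psi$ be admissible, and let $u$ be a nonnegative solution of (\ref{un}) in $Q_{\Omega,T}$. If $\overline{B}(x_{0},R)\subset\Omega$, then for any $t\in(0,T)$,
\begin{equation}
|\nabla u(x_{0},t)|\leq\Psi(u(x_{0},t),t)+K\,\omega(u(x_{0},t),R). \label{cmp}
\end{equation}
\end{proposition}

\begin{proof}
We take $x_{0}=0$. Let $\delta,\varepsilon,\tau>0$ with $\tau+\varepsilon<T$, and set $v(x,t)=u(x,t+\varepsilon)+\delta$. This is a solution, $v\geq\delta$, and $w=|\nabla v|$ is bounded on $\overline{B}_{R}\times[0,\tau]$. Consider the continuous function
\[
Z=w-\Psi(v,t)-W(v,x)\qquad\text{in }B_{R}\times(0,\tau].
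\]
We have $\Psi(v,t)\geq\Psi(\delta,t)>0$ and $W(v,x)\geq K\delta/\rho(x)$. Hence $Z<0$ for $t$ small, uniformly in $x$, and for $x$ near $\partial B_{R}$, uniformly in $t$. So the set $\{Z\geq0\}$ is compact.

Suppose that this set is not empty, and let $(x_{1},t_{1})$ be a point of it with $t_{1}$ minimal. Then $Z\leq0$ in $B_{R}\times(0,t_{1}]$ and $Z(x_{1},t_{1})=0$. At this point $w=\Psi+W>0$, so $v$ is smooth nearby, and $Z_{t}\geq0$, $\nabla Z=0$, $\Delta Z\leq0$. Thus $\cL Z\geq0$ at $(x_{1},t_{1})$, where $\cL$ is the operator associated with $v$.

On the other hand $\cL w\leq0$ by (\ref{Lw}). Since $w\geq\Psi$ at $(x_{1},t_{1})$, (\ref{LP}) and (\ref{adm}) give there
\[
\cL[\Psi(v,t)]=\Psi_{t}+(q-1)w^{q}\Psi_{s}-w^{2}\Psi_{ss}\geq\Psi_{t}+(q-1)\Psi^{q}\Psi_{s}-\Psi^{2}\Psi_{ss}\geq0.
\]
Since $w\geq W$, (\ref{LP}) and (\ref{inW}) with $p=w$ give $\cL[W(v,x)]>0$. Hence $\cL Z<0$ at $(x_{1},t_{1})$, a contradiction.

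Therefore $Z<0$ in $B_{R}\times(0,\tau]$. We take $x=0$, where $\rho=R$, and let $\varepsilon,\delta\rightarrow0$. As $\tau<T$ is arbitrary, (\ref{cmp}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
(i) Apply Proposition \ref{comp} with $\Psi=\Gamma$, and let $R$ increase to $d(x_{0})$.\medskip

(ii) By (\ref{gam}), the value $\Gamma(s,t_{0})$ is reached by $U(x_{1}+b,t)$ for a suitable $b$. It remains to find a solution with $u(0,t_{0})=s$ and $|\nabla u(0,t_{0})|\geq c\,\omega(s,R)$. Since $\omega(R^{-a}s,R)=R^{-\beta}\omega(s,1)$, the scaling of Remark \ref{scal} reduces the problem to $R=1$.

For small $s$ we use travelling waves. For $\lambda>0$ and $\xi<2$, set
\[
p(\xi)=\Big(\frac{\lambda}{e^{(q-1)\lambda(2-\xi)}-1}\Big)^{\beta},\qquad\phi(\xi)=\int_{-\infty}^{\xi}p,\qquad s_{\lambda}=\frac{p(0)}{\lambda}.
\]
Then $p^{\prime}=\lambda p+p^{q}$, and in particular $\phi(0)\leq s_{\lambda}$. Therefore
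\[
u(x,t)=\phi\big(x_{1}+\lambda(t-t_{0})\big)+s_{\lambda}-\phi(0)
\]
is a positive solution in $B_{1}\times(0,t_{0}+1/\lambda)$, with $u(0,t_{0})=s_{\lambda}$ and $|\nabla u(0,t_{0})|=\lambda s_{\lambda}$. As $\lambda\rightarrow\infty$ we have $\ln(1/s_{\lambda})\sim2\lambda$. So there is $\lambda_{0}=\lambda_{0}(q)$ such that $\omega(s_{\lambda},1)\leq3\lambda s_{\lambda}$ for $\lambda\geq\lambda_{0}$. Since $s_{\lambda}$ is continuous in $\lambda$ and tends to $0$, this covers every $s\leq s_{\lambda_{0}}$.

For $s\geq s_{\lambda_{0}}$ we have $\omega(s,1)\leq C(q)s$. We then take the affine solution $u=s+sx_{1}/2-(s/2)^{q}(t-t_{0})$, which is positive in $B_{1}\times(0,t_{0}+(s/2)^{1-q})$.
\end{proof}

The following consequence will be used in Section \ref{sec6}. It could also be derived from (\ref{cs}).

\begin{corollary}
\label{log}Let $r,\kappa>0$, $M\geq r^{-a}$ and $\theta\geq\kappa r^{q}M^{1-q}$. Let $v$ be a solution of (\ref{un}) in an open set containing $B(x_{0},2r)\times(t_{0}-\theta,t_{0}]$, with $v\geq M$ in this cylinder. Then
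\[
|\nabla\ln v(.,t_{0})|\leq\frac{C(N,q,\kappa)}{r}\qquad\text{in }B(x_{0},r).
\]
\end{corollary}

\begin{proof}
We apply Proposition \ref{comp} with $\Psi=\Gamma_{0}$, $R=r$ and initial time $t_{0}-\theta$, and let $t$ increase to $t_{0}$. Since $v\geq M$, we have $\Gamma_{0}(v,\theta)\leq v(\beta M^{1-q}/\theta)^{1/q}\leq(\beta/\kappa)^{1/q}v/r$. Since $r^{a}v\geq1$, we have $\omega(v,r)\leq2v/r$.
\end{proof}

\section{The optimal estimate in $\R^{N}$\label{sec5}}

From $\ln(1+z)\leq z$ we get
\begin{equation}
\omega(s,R)\leq sR^{-1}+R^{-\beta}. \label{omR}
\end{equation}
So we can let $R\rightarrow\infty$ in Proposition \ref{comp}. Every nonnegative solution in $Q_{\R^{N},T}$ thus satisfies
\begin{equation}
|\nabla u|\leq\Psi(u,t)\qquad\text{for every admissible }\Psi. \label{glob}
\end{equation}
The choice $\Psi=\Gamma_{0}$ gives back (\ref{old}). To discuss equality we need a uniqueness property. We set $\jx=(1+|x|^{2})^{1/2}$ and note that, for $k\geq2$,
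\begin{equation}
|\nabla\jx^{k}|\leq k\jx^{k-1},\qquad\Delta\jx^{k}\leq k(N+k)\jx^{k}. \label{jap}
\end{equation}

\begin{lemma}
\label{uni}Two nonnegative solutions in $Q_{\R^{N},T}$ which coincide at a time $t_{0}\in(0,T)$ coincide for $t\geq t_{0}$. A nonnegative solution in $Q_{\R^{N},T}$ is either positive or identically zero.
\end{lemma}

\begin{proof}
Let $u_{1},u_{2}$ be the two solutions, and $\tau\in(t_{0},T)$. By (\ref{old}), the functions $(1+u_{i})^{1/q^{\prime}}$ are Lipschitz in $x$, uniformly for $t\in[t_{0},\tau]$. Hence $u_{i}\leq C\jx^{q^{\prime}}$ and $|\nabla u_{i}|^{q-1}\leq C\jx$ in $\R^{N}\times[t_{0},\tau]$. So $z=u_{1}-u_{2}$ solves a linear equation $z_{t}-\Delta z+V\cdot\nabla z=0$ with $|V|\leq C\jx$. By (\ref{jap}), $\psi=e^{\lambda t}\jx^{q^{\prime}+1}$ is a supersolution of this equation for $\lambda$ large. For any $\varepsilon>0$ we have $|z|\leq\varepsilon\psi$ for $t=t_{0}$ and for $|x|$ large, hence in $\R^{N}\times[t_{0},\tau]$. Thus $z=0$.

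If a nonnegative solution vanishes at $(x_{0},t_{0})$, it vanishes for $t\leq t_{0}$ by the strong maximum principle, and for $t\geq t_{0}$ by the first part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{(i) The estimate.} It is (\ref{glob}) with $\Psi=\Gamma$, which is admissible by Lemma \ref{admi}.\medskip

\textbf{(ii) The case of equality.} By (\ref{gam}), equality holds for $0$ and for the functions (\ref{ext}). Conversely let $u\not\equiv0$, so that $u>0$ by Lemma \ref{uni}. Set $w=|\nabla u|$ and $Z=w-\Gamma(u,t)\leq0$, and assume that $Z(x_{0},t_{0})=0$. The set $E=\{Z=0\}$ is closed in $Q_{\R^{N},T}$ and contained in $\{w>0\}$. In $\{w>0\}$, (\ref{LP}) and (\ref{eqG}) give
\[
\cL[\Gamma(u,t)]=(q-1)\Gamma_{s}\,(w^{q}-\Gamma^{q})-\Gamma_{ss}\,(w^{2}-\Gamma^{2})=\gamma Z,
\]
with $\gamma$ nonnegative and locally bounded. Therefore
\begin{equation}
\cL Z+\gamma Z=\cL w\leq0. \label{smp}
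\end{equation}
By the strong maximum principle, if $(x,t)\in E$ then $B(x,r)\times(t-r^{2},t]\subset E$ for some $r>0$. So each time slice of $E$ is open and closed, hence is empty or equal to $\R^{N}$. The set of times with a nonempty slice is then $\{t:Z(0,t)=0\}$. It is closed in $(0,T)$ and contains a left neighbourhood of each of its points. Hence $Z=0$ in $\R^{N}\times(0,t_{0}]$.

Now (\ref{smp}) and (\ref{Lw}) give $|D^{2}u|=|D^{2}u\,\n|$ in $Q_{\R^{N},t_{0}}$, where $\n=\nabla u/w$. So $D^{2}u$ vanishes on $\n^{\perp}$ and, being symmetric, has its range in $\R\n$. Hence
\[
D\n=w^{-1}(I-\n\otimes\n)D^{2}u=0,
\]
and $\n$ depends only on $t$. Define $\zeta$ by
\begin{equation}
u(x,t)=U(\zeta(x,t),t),\qquad\text{so that }\nabla\zeta=\frac{\nabla u}{\Gamma(u,t)}. \label{zeta}
\end{equation}
Then $\nabla\zeta=\n(t)$, so $|\nabla\zeta|=1$ and $\Delta\zeta=0$. Since $u$ and $U$ both solve (\ref{un}), we are left with $U_{\xi}\zeta_{t}=0$. Thus $\zeta=x\cdot\n+b$ with $\n$ and $b$ constant. This proves (\ref{ext}) for $t\leq t_{0}$, and Lemma \ref{uni} extends it to $(0,T)$.\medskip

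\textbf{(iii) Comparison with }$\Gamma_{0}$\textbf{.} Applying (\ref{glob}) with $\Psi=\Gamma_{0}$ to $U(x_{1},t)$, we get $\Gamma\leq\Gamma_{0}$. Suppose that equality holds at some point of $(0,\infty)^{2}$. There the first derivatives of the two functions agree, and $\Gamma_{ss}\leq(\Gamma_{0})_{ss}<0$. But (\ref{eqG}) then gives $\Gamma^{2}\Gamma_{ss}=0$, a contradiction. Finally (\ref{asy}) follows from (\ref{G}) and (\ref{asG}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
By Lemma \ref{uni}, $u>0$, so (\ref{zeta}) defines $\zeta$ in $Q_{\R^{N},T}$. Estimate (\ref{new}) means that $|\nabla\zeta|\leq1$. Hence $|\zeta(x,t)-\xi|\leq|x-x_{0}|$, which is (\ref{har}). For given $x\neq x_{0}$, the two bounds are attained by solutions (\ref{ext}) with $\n=\mp(x-x_{0})/|x-x_{0}|$. The last assertion follows from (\ref{lim}).
\end{proof}

\section{Signed solutions and the Liouville property\label{sec6}}

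\subsection{A backward estimate of the negative part}

Our aim is to bound $u^{-}$ at a point by its values at a later time. The first lemma says that if $u$ is very negative on a whole ball, this is felt later in any other ball of the same radius.

\begin{lemma}
\label{mov}Let $u$ be any solution in $Q_{\R^{N},T}$. For $x_{0},x_{1}\in\R^{N}$, $r>0$ and $0<t_{0}<t_{1}<T$,
\[
\min_{\overline{B}(x_{1},r)}u(.,t_{1})\leq\max_{\overline{B}(x_{0},r)}u(.,t_{0})+C\Big(\frac{|x_{1}-x_{0}|^{q^{\prime}}}{(t_{1}-t_{0})^{\beta}}+\frac{t_{1}-t_{0}}{r^{q^{\prime}}}\Big),\qquad C=C(N,q).
\]
\end{lemma}

\begin{proof}
Let $\varphi(y)=c_{0}r^{-N}(1-|y|^{2}/r^{2})^{q^{\prime}}$ in $B_{r}$, with $c_{0}$ such that $\int_{B_{r}}\varphi=1$. Then $\int_{B_{r}}\varphi^{1-q^{\prime}}|\nabla\varphi|^{q^{\prime}}\leq Cr^{-q^{\prime}}$. Set $V=(x_{1}-x_{0})/(t_{1}-t_{0})$ and
\[
J(t)=\int_{B_{r}}u\big(x_{0}+(t-t_{0})V+y,t\big)\varphi(y)\,dy.
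\]
The equation, an integration by parts and the Young inequality give
\[
J^{\prime}=\int_{B_{r}}\Big(\nabla u\cdot\Big(V-\frac{\nabla\varphi}{\varphi}\Big)-|\nabla u|^{q}\Big)\varphi\leq\int_{B_{r}}\Big|V-\frac{\nabla\varphi}{\varphi}\Big|^{q^{\prime}}\varphi\leq C(|V|^{q^{\prime}}+r^{-q^{\prime}}).
\]
We conclude by integrating over $(t_{0},t_{1})$.
\end{proof}

The second lemma passes from a point to a ball. We use the cylinders
\[
P_{r}(x_{0},t_{0})=\big\{(x,t):|x-x_{0}|\leq2r,\ \ t_{0}-r^{2}\leq t\leq t_{0},\ \ t>0\big\}.
\]

\begin{lemma}
\label{spr}Let $u$ be any solution in $Q_{\R^{N},T}$. Let $(x_{0},t_{0})\in Q_{\R^{N},T}$, $r>0$ and $M\geq r^{-a}$. Assume that $t_{0}>r^{2}$ or that (\ref{H}) holds. If
\[
u(x_{0},t_{0})=-M\qquad\text{and}\qquad u\geq-2M\quad\text{in }P_{r}(x_{0},t_{0}),
\]
then $u(.,t_{0})\leq-M/2$ in $\overline{B}(x_{0},c_{1}r)$, where $c_{1}=c_{1}(N,q)\in(0,1)$.
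\end{lemma}

\begin{proof}
Let $\theta=\min(t_{0},r^{2})$ and $\kappa=(N+2^{q})^{-1}$. We claim that $\theta\geq\kappa r^{q}M^{1-q}$. The condition $M\geq r^{-a}$ means that $r^{q}M^{1-q}\leq r^{2}$, so the claim is clear if $t_{0}>r^{2}$. If $t_{0}\leq r^{2}$, then (\ref{H}) holds, and we consider
\[
\underline{u}(x,t)=-\frac{M|x-x_{0}|^{2}}{2r^{2}}-\frac{1}{\kappa}\Big(\frac{M}{r}\Big)^{q}t\qquad\text{in }\overline{B}(x_{0},2r)\times(0,t_{0}].
\]
We have $-\Delta\underline{u}=NM/r^{2}\leq N(M/r)^{q}$ and $|\nabla\underline{u}|\leq2M/r$, so $\underline{u}$ is a subsolution of (\ref{un}). It is negative, and $\underline{u}\leq-2M\leq u$ on the lateral boundary. By (\ref{H}) and the comparison principle, $\underline{u}\leq u$. At $(x_{0},t_{0})$ this inequality is the claim.

We can now apply Corollary \ref{log} to $v=u+3M$. Since $v(x_{0},t_{0})=2M$, we obtain $v(.,t_{0})\leq2Me^{Cc_{1}}\leq5M/2$ in $\overline{B}(x_{0},c_{1}r)$, for $c_{1}$ small enough.
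\end{proof}

The next estimate takes the place of the Li-Yau inequality of \cite{ChSo1}, and holds for every $q>1$.

\begin{proposition}
\label{back}Let $u$ be any solution in $Q_{\R^{N},T}$, and $\Lambda=2\sum_{k\geq0}2^{-k/q^{\prime}}$. Let $r>0$ and $0<t<\tau<T$. Assume that $t>\Lambda r^{2}$ or that (\ref{H}) holds. Then for all $x,y\in\R^{N}$,
\begin{equation}
u^{-}(x,t)\leq2\max_{\overline{B}(y,\Lambda r)}u^{-}(.,\tau)+C\Big(\frac{|x-y|^{q^{\prime}}}{(\tau-t)^{\beta}}+\frac{\tau-t+r^{2}}{r^{q^{\prime}}}\Big),\qquad C=C(N,q). \label{bk}
\end{equation}
\end{proposition}

\begin{proof}
Since $r^{-a}=r^{2-q^{\prime}}$, we can assume that $M_{0}=-u(x,t)\geq r^{-a}$. Set $(x_{0},t_{0})=(x,t)$ and $r_{k}=2^{-k/q^{\prime}}r$. Suppose that $(x_{k},t_{k})$ is defined, and let $M_{k}=-u(x_{k},t_{k})$. If $u\geq-2M_{k}$ in $P_{r_{k}}(x_{k},t_{k})$, we stop. Otherwise we choose $(x_{k+1},t_{k+1})$ in this cylinder with $M_{k+1}>2M_{k}$. At each step,
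\begin{equation}
M_{k}\geq2^{k}M_{0},\qquad|x_{k}-x|+2r_{k}\leq\Lambda r,\qquad t-\Lambda r^{2}+r_{k}^{2}\leq t_{k}\leq t. \label{dou}
\end{equation}
Under either assumption, $u^{-}$ is bounded on $\big(\overline{B}(x,\Lambda r)\times[t-\Lambda r^{2},t]\big)\cap Q_{\R^{N},T}$. So the process stops at some index $k$.

Since $a<q^{\prime}$, we have $M_{k}\geq2^{k}r^{-a}\geq r_{k}^{-a}$. If $t>\Lambda r^{2}$, then $t_{k}>r_{k}^{2}$. Thus Lemma \ref{spr} applies, and $u(.,t_{k})\leq-M_{k}/2$ in $\overline{B}(x_{k},c_{1}r_{k})$. We use Lemma \ref{mov} with radius $c_{1}r_{k}$, between the points $(x_{k},t_{k})$ and $(x_{k}+y-x,\tau)$. By (\ref{dou}), the final ball lies in $\overline{B}(y,\Lambda r)$, and $\tau-t\leq\tau-t_{k}\leq\tau-t+\Lambda r^{2}$. As $r_{k}^{-q^{\prime}}=2^{k}r^{-q^{\prime}}$, we find
\[
2^{k}M_{0}\leq M_{k}\leq2\max_{\overline{B}(y,\Lambda r)}u^{-}(.,\tau)+C\Big(\frac{|x-y|^{q^{\prime}}}{(\tau-t)^{\beta}}+2^{k}\,\frac{\tau-t+\Lambda r^{2}}{r^{q^{\prime}}}\Big).
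\]
Dividing by $2^{k}$ gives (\ref{bk}).
\end{proof}

\subsection{Growth, positivity and ancient solutions}

\begin{proof}[Proof of Theorem \ref{sign}]
\textbf{(i) Growth.} Fix $\tau<\tau_{1}<T$ and $r>0$ with $\Lambda r^{2}<\theta/2$. Proposition \ref{back}, with $y=0$ and final time $\tau_{1}$, gives $u^{-}\leq C\jx^{q^{\prime}}$ in $\R^{N}\times[\theta/2,\tau]$. So there is $A>0$ such that, for all $R\geq1$,
\[
v=u+AR^{q^{\prime}}\geq M:=R^{q^{\prime}}\qquad\text{in }B_{2R}\times[\theta/2,\tau].
\]
We have $M\geq R^{-a}$ and $R^{q}M^{1-q}=1$. Corollary \ref{log}, with $\kappa=\theta/2$ and cylinders of height $\theta/2$, gives $|\nabla\ln v|\leq C/R$ in $B_{R}\times[\theta,\tau]$. In this set we deduce $v(x,t)\leq Cv(0,t)\leq CR^{q^{\prime}}$, and then $|\nabla u|\leq CR^{q^{\prime}-1}$, with constants independent of $R$. We conclude by taking $R=1+|x|$, since $q(q^{\prime}-1)=q^{\prime}$.\medskip

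\textbf{(ii) Positivity.} Fix $\tau<\tau_{1}<T$. Under (\ref{H}), Proposition \ref{back} applies with $r=1$, $y=0$ and final time $\tau_{1}$, for all $t\in(0,\tau]$. Hence, for some $A>0$,
\[
u\geq-A\jx^{q^{\prime}}\qquad\text{in }\R^{N}\times(0,\tau].
\]
Let $k=q^{\prime}+1$, $\lambda=k(N+k)+k^{q}(eA)^{q-1}$ and $t_{1}=\min(\tau,1/\lambda)$. For $R>1$ consider
\[
\psi(x,t)=\frac{A}{R}e^{\lambda t}\jx^{k}\qquad\text{in }\{\jx\leq R\}\times(0,t_{1}].
\]
In this set $\psi\jx^{-q^{\prime}}\leq eA$. By (\ref{jap}),
\[
\Delta\psi+|\nabla\psi|^{q}\leq k(N+k)\psi+k^{q}\big(\psi\jx^{-q^{\prime}}\big)^{q-1}\psi\leq\lambda\psi=\psi_{t}.
\]
So $-\psi$ is a negative subsolution of (\ref{un}), and $-\psi\leq-AR^{q^{\prime}}\leq u$ on $\{\jx=R\}$. By (\ref{H}) and the comparison principle, $u\geq-\psi$. Letting $R\rightarrow\infty$, we get $u\geq0$ in $\R^{N}\times(0,t_{1}]$.

If $t_{1}<\tau$, we repeat the comparison from the time $t_{1}$, with the same $A$ and $\lambda$. After finitely many steps we reach $\tau$, which is arbitrary in $(0,T)$.
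\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
We can assume that $\tau=0$. For $R>0$ let $m(R)=\sup_{B_{R}\times(-R,0)}u^{-}$. Since $u$ is ancient, a translation in time shows that (\ref{bk}) holds for every $t<0$ and every $r>0$. Taking $y=x$, we get
\[
m(R)\leq2\max_{\overline{B}_{R+\Lambda r}}u^{-}(.,0)+C(R+r^{2})r^{-q^{\prime}}.
\]
Hence $\limsup_{R\rightarrow\infty}m(R)/R\leq Cr^{-q^{\prime}}$ for every $r$, that is $m(R)=o(R)$.

Fix $(x,t)$ with $t<0$, and let $R>2(|x|+|t|)$. The solution $v=u+m(R)$ is nonnegative in $B_{R}\times(-R,0)$. Proposition \ref{comp}, with $\Psi=\Gamma_{0}$ and the ball $B(x,R/2)$, and (\ref{omR}) give
\[
|\nabla u(x,t)|\leq\Big(\frac{2\beta v(x,t)}{R}\Big)^{1/q}+K\Big(\frac{2v(x,t)}{R}+\Big(\frac{2}{R}\Big)^{\beta}\Big).
\]
The right-hand side tends to $0$ as $R\rightarrow\infty$. So $\nabla u=0$ for $t<0$, and by the equation $u$ equals a constant $\mu$ for $t\leq0$. Then $u-\mu\geq0$ for $t>0$, by Theorem \ref{sign} (ii). Finally Lemma \ref{uni}, applied to $u-\mu$ in $\R^{N}\times(-1,T)$, gives $u\equiv\mu$.
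\end{proof}

\end{document}
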